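# Personalized PageRank to Every Target Node, for Walks of Any Length

Claude

*Autonomous unpublished manuscript*

## Abstract

Personalized PageRank (PPR) scores a pair of nodes $s,t$ by the probability that a random walk from $s$, stopped with probability $\alpha$ per step, ends at $t$. Randomized Backward Search estimates all scores above a threshold $\delta$ in $\tilde O(1/\delta)$ average time per target. This is optimal for constant $\alpha$, but the cost grows polynomially with the walk length $1/\alpha$.

We show that, over all targets, the walk length costs only a polylogarithmic factor. On any weighted directed graph with $n$ nodes and $m$ edges, we estimate all PPR values above $\delta$ to constant relative error in $\tilde O(m+n/\delta)$ time, for every $\alpha$. This is optimal up to logarithmic factors. The same bound holds for the $L$-step transition matrix of an arbitrary Markov chain, with $L$ given in binary, and for mixtures of lengths. No reversibility, aperiodicity or mixing assumption is needed. For PPR with additive error $\varepsilon$, we obtain $\tilde O(m+\sqrt{mn}/\varepsilon)$ time for every $\alpha$.

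## 1 Introduction

Let $P$ be the transition matrix of a weighted directed graph with $n$ nodes, $m$ edges and average degree $\bar d=m/n$. The *Personalized PageRank* of $t$ with respect to $s$ is
$$\pi(s,t)=\sum_{\ell\ge0}\alpha(1-\alpha)^\ell P^\ell(s,t).$$
Other distributions of the length $\ell$ give other proximity measures, such as heat kernel PageRank and the $L$-step probability $P^L(s,t)$.

Wang, Wei, Gan, Wang and Huang [1] studied the single-target query, which asks for one column of the PPR matrix. Their Randomized Backward Search (RBS) removed the factor $\bar d$ from its cost, and so computes the whole matrix in time nearly linear in the input and worst-case output size. Like most work on PPR, this treats $\alpha$ as a constant. Linear system solvers can handle small $\alpha$, but they bring back the factor $\bar d$, and they do not compute $P^L$ on directed graphs. We remove the degree factor and the polynomial dependence on length together.

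**Table 1: Time to approximate the whole matrix, omitting logarithmic factors.**

| Method | PPR, relative error | PPR, additive error | $P^L$, relative error |
|---|---|---|---|
| Monte-Carlo [2] | $n/(\alpha\delta)$ | $n/(\alpha\varepsilon^2)$ | $nL/\delta$ |
| Randomized push [1, 3] | $m+\alpha^{-O(1)}n/\delta$ | $m+\alpha^{-O(1)}n\sqrt{\bar d}/\varepsilon$ | $m+L^{O(1)}n/\delta$ |
| Solver with sketching [4–6] | $m/\delta$ | $m/\varepsilon$ | not applicable |
| Dense matrix multiplication | $n^\omega$ | $n^\omega$ | $n^\omega$ |
| **This paper** | $m+n/\delta$ | $m+n\sqrt{\bar d}/\varepsilon$ | $m+n/\delta$ |

### 1.1 Motivations and Concrete Applications

**Proximity matrices in graph learning.** Several embedding methods and graph neural networks begin by computing the large entries of a PPR or diffusion matrix [1, 3]. Their cost rises with the range of the diffusion.

**Single-target queries and heavy hitters.** These queries ask which sources regard a given target as important. The answer depends on the walk length, so it is useful to have one index that serves all lengths.

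**Theoretical motivations.** Simulating $K$ walks of length $L$ from every node takes $nKL$ steps and produces only $nK$ endpoints. Can the same accuracy be reached in about $nK$ steps? Ahmadinejad, Peebles, Pyne, Sidford and Vadhan [7] approximate long directed walks in nearly linear time, with error measured against the stationary distribution. We want a guarantee for every source and target, including nodes that the stationary walk never visits.

### 1.2 Problem Definition and Contributions

For a distribution $\mathcal L$ of lengths, let $\pi_{\mathcal L}(s,t)=\mathbb E_{\ell\sim\mathcal L}P^\ell(s,t)$.

**Definition 1.1.** A matrix $\hat\pi$, given by its nonzero entries, has *relative error $\varepsilon_r$ at threshold $\delta$* if
$$|\hat\pi(s,t)-\pi_{\mathcal L}(s,t)|\le\varepsilon_r\max\{\pi_{\mathcal L}(s,t),\delta\}\quad\text{for all }s,t.$$
It has *additive error $\varepsilon$* if all these differences are at most $\varepsilon$.

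We propose *Randomized Skeleton Squaring* (RSS), with the following guarantees.

- In $\tilde O(m+nK)$ time it builds an index that replaces a walk of any length $\ell\le L$ by $O(\log L)$ jumps. Each transition probability is preserved as accurately as $K$ independent walks would estimate it.
- It achieves constant relative error at threshold $\delta$ in $\tilde O(m+n/\delta)$ time. Both terms are necessary.
- It achieves additive error $\varepsilon$ for PPR in $\tilde O(m+n\sqrt{\bar d}/\varepsilon)$ time. Thus both all-target bounds of RBS hold for every $\alpha$.

To our knowledge, the bound $\tilde O(m+n/\delta)$ is new even for undirected graphs. The contribution is theoretical: our logarithmic factors are large, and we report no experiments.

## 2 Preliminary

Every node has an out-edge, possibly a self-loop. The notation $\tilde O$ hides powers of $\log n$ and of the logarithms of the length and accuracy parameters. "With high probability" means with probability $1-n^{-c}$ for any chosen constant $c$. Arithmetic has unit cost, as in [5]. We assume $\log(LK)\le n$, since otherwise dense repeated squaring meets our bounds.

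**Table 2: Table of notations.**

| Notation | Description |
|---|---|
| $\nu,\ D,\ M$ | positive integer node weights, $D=\mathrm{diag}(\nu)$, $M=\sum_v\nu_v$ |
| flow | a nonnegative matrix whose row $v$ and column $v$ both sum to $\nu_v$, for all $v$ |
| $W^{(2)}$ | the flow $WD^{-1}W$, so that $D^{-1}W^{(2)}=(D^{-1}W)^2$ |
| $p,\ \lVert h\rVert_p$ | $p=\lceil\ln M\rceil$ and the norm $(\sum_v\nu_v\lvert h_v\rvert^p)^{1/p}$ |
| $\lVert\cdot\rVert_1,\ \lVert\cdot\rVert_\infty$ | the usual unweighted norms |
| $\lambda$ | a spectral gap of order $\log^{-6}n$ |

### 2.1 Existing Methods

**Monte-Carlo** [2] estimates a probability $x$ from $\tilde O(K)$ walks, with $|\sqrt{\hat x}-\sqrt x|\le K^{-1/2}$. We measure error in this form because it obeys the triangle inequality. For $x,y\ge0$ we will use
$$|y-x|\le\eta\max\{\sqrt x,\eta\}\ \Longrightarrow\ |\sqrt y-\sqrt x|\le\eta\ \Longrightarrow\ |y-x|\le2\eta\sqrt x+\eta^2.\tag{1}$$

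**Randomized Backward Search** [1] moves mass backward from the target and rounds small increments at random. It advances one hop per round, as does its generalization [3].

**Solvers** apply the PPR matrix to a vector in $\tilde O(m)$ time [4, 5]. Hashing targets into $O(1/\delta)$ buckets, in the manner of [6], then gives the third row of Table 1.

**Sparsified squaring** alternates between squaring a graph and making it sparse [8, 9]. The closest earlier work is [7], which extends this to long directed walks through *singular value approximation*. With $\tilde O(n/\varepsilon^2)$ edges, that guarantee bounds the error of entry $(s,t)$ by $\varepsilon$ times the square root of the ratio of the stationary probabilities of $t$ and $s$. This ratio can be very large. Even when it is 1, the resulting bound for threshold $\delta$ is $\tilde O(m+n/\delta^2)$.

### 2.2 Tools

We use three published results.

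**Fact 2.1 (Cohen et al. [4, 5]).** Given a stochastic matrix $P$, a vector $b$, and $\gamma,\xi\in(0,1)$, one can approximate $(I-(1-\gamma)P)^{-1}b$ and $(I-(1-\gamma)P^\top)^{-1}b$ to $\ell_1$ error $\xi\|b\|_1$ in time $m\,\mathrm{polylog}(n/(\gamma\xi))$, with high probability.

**Fact 2.2 (Saranurak and Wang [10]).** There is $\varphi=\Theta(\log^{-3}n)$ such that the vertices of an undirected graph on $O(n)$ vertices can be partitioned as follows, in nearly linear time and with high probability. Every part induces a graph of conductance at least $\varphi$, and at most half of the edges join different parts.

**Fact 2.3 (Freedman [11]).** Let $Y_k$ be martingale differences with $|Y_k|\le b$, whose conditional variances always sum to at most $v$. Then
$$\Pr\Big[\max_k|Y_1+\dots+Y_k|\ge x\Big]\le2\exp\Big(-\frac{x^2}{2v+2bx/3}\Big).$$

### 2.3 Other related work

For constant $\alpha$, the query complexity of local PPR estimation with relative error is settled up to logarithmic factors, on directed graphs [12] and undirected graphs [13]. For small $\alpha$ on undirected graphs, one PPR vector with error $\varepsilon\deg(v)$ at each node $v$ can be found in $\tilde O(1/(\sqrt\alpha\,\varepsilon))$ time [14, 15]. With idealized solver calls, $\varepsilon^{-1-o(1)}$ time suffices [16]. Applied to every target, the latter gives $(m/\delta)^{1+o(1)}$. The bidirectional estimator of [17] for $P^L(s,t)$ has cost polynomial in $L$.

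## 3 The RSS Algorithm

**High-level ideas.** We build sparse stochastic matrices $P_0,P_1,\dots$, where $P_j$ stands in for $P^{2^j}$. The obstacle is that a long walk uses each sampled edge many times, so sampling errors can accumulate. Even on a path, sampling each row independently creates local drifts that trap the walk.

We therefore split the graph into expanders and draw samples that preserve all degrees within every expander. We then prove that a small weight on one such sample has a small effect on every transition probability, however long the walk is.

The sampling steps adapt known devices: bipartite expander decomposition [7], alternating signs around cycles [18], and randomly pairing the edges at a middle node [5]. The main new ingredient is the entrywise analysis.

**Balancing.** Let $\gamma$ be a small power of $1/2$. Use Fact 2.1 to compute $\tilde x$ within $\ell_1$ distance $1/4$ of $x=(I-(1-\gamma)P^\top)^{-1}\mathbf 1$, and set $\nu=\lceil(4n/\gamma)\tilde x\rceil$. We show below that the row and column sums of $(1-\gamma)DP$ are at most $\nu$.

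For any nonnegative matrix with this property, Repair first rounds all entries down to integers. While some row $u$ and column $v$ fall short of $\nu_u$ and $\nu_v$, it adds the smaller shortfall to entry $(u,v)$. After at most $2n$ additions, the result is an integer flow.

**Pieces.** Split an integer flow $W$ by binary digits. Each digit gives a bipartite graph between rows and columns, with equal edge weights. While more than $n$ of its edges remain, apply Fact 2.2 and remove the nonempty induced subgraphs as *pieces*. Each remaining edge becomes its own piece.

This writes $W=\sum_HW^H$, where the pieces $H$ have $\tilde O(n)$ vertices in total. Put $\lambda=\varphi^2/2$. By Cheeger's inequality, for each piece and any vectors $x_u,y_v$ in a Hilbert space, there is a vector $c$ with
$$\sum_{u,v}W^H_{uv}\big(\|x_u-c\|^2+\|y_v-c\|^2\big)\le\frac1\lambda\sum_{u,v}W^H_{uv}\|x_u-y_v\|^2.\tag{2}$$

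**Skeletons.** For each piece, build a binary tree whose root receives all its edges. At a tree node, remove edge-disjoint cycles until a forest remains, and store that forest. The cycles have even length. Send their edges alternately to the two children, and recurse until no edges remain.

To draw a *skeleton* $R=\sum_HR^H$, descend each tree by fair coin flips. Include every forest encountered, multiplying the weights at depth $i$ by $2^i$.

**Joining two skeletons.** Draw independent skeletons $R,R'$. For each node $v$, cut the cycle $\mathbb Z/\nu_v\mathbb Z$ into arcs of lengths $R_{uv}$, one for each $u$. Cut a second copy into arcs of lengths $R'_{vw}$, and rotate it by a uniform random shift. Let $C_{uvw}$ be the overlap of the arcs of $u$ and $w$. The matrix $S_{uw}=\sum_vC_{uvw}$ is a *sample* of $W^{(2)}$.

**Algorithm description.** Algorithm 1 averages samples in phases of decreasing weight. The weight still unassigned is then always at least $B$ times the weight of the next sample, which the analysis needs.

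> **Algorithm 1: Randomized Skeleton Squaring**
>
> **Input:** $P$, accuracy $K\ge1$, and a length bound $L$, rounded up to the form $2^{J+1}-1$.
>
> 1. Set $\eta=1/((2J+1)\sqrt K)$, $\kappa=\lceil\log_2(2L/\eta^2)\rceil$ and $\gamma=2^{-\kappa}$.
> 2. Set $B=\lceil C_0K\lambda^{-2}\ln^6(nLK)\rceil$, for a large constant $C_0$.
> 3. Compute $\nu$, and set $W_0=\mathrm{Repair}((1-\gamma)DP)$.
> 4. For $j=0,\dots,J-1$:
>    - Build the pieces and trees of $W_j$.
>    - Draw independent samples $S_1,\dots,S_{\kappa B}$ of $W_j^{(2)}$.
>    - Set $W_{j+1}=\mathrm{Repair}(\sum_k\rho_kS_k)$, where $\rho_k=2^{-\lceil k/B\rceil}/B$.
> 5. Return $P_j=D^{-1}W_j$ for $j=0,\dots,J$.

For a length with binary expansion $\ell=\sum_jb_j2^j$, the index represents $P^\ell$ by
$$\hat P^{(\ell)}=P_0^{b_0}P_1^{b_1}\cdots P_J^{b_J}.$$

## 4 Analysis

We first state the guarantees and then the lemmas behind them. All proofs are in the appendix.

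**Theorem 4.1 (Index).** Algorithm 1 takes $\tilde O(m+nK)$ time and space. Fix in advance any $(nL)^{O(1)}$ triples $(\ell,\mu,f)$, where $\ell\le L$, $\mu$ is a probability vector, and $f\in[0,1]^n$. With high probability, all of them satisfy
$$\Big|\sqrt{\mu^\top\hat P^{(\ell)}f}-\sqrt{\mu^\top P^\ell f}\Big|\le K^{-1/2}.$$
In particular, this holds simultaneously for all entries of all powers up to $L$.

**Theorem 4.2 (Relative error).** Let $\mathcal L$ be the PPR length distribution for any $\alpha$, or any distribution on $\{0,\dots,L\}$ that can be sampled in $\tilde O(1)$ time. In $\tilde O(m+nK)$ time one can compute a stochastic matrix $\hat\pi$ such that, with high probability,
$$\big|\sqrt{\hat\pi(s,t)}-\sqrt{\pi_{\mathcal L}(s,t)}\big|\le K^{-1/2}\quad\text{for all }s,t.$$
Hence relative error $\varepsilon_r\le1$ at threshold $\delta$ takes $\tilde O(m+n/(\varepsilon_r^2\delta))$ time.

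**Theorem 4.3 (Additive error).** For every $\alpha$, the PPR matrix can be approximated with additive error $\varepsilon$ in $\tilde O(m+n\sqrt{\bar d}/\varepsilon)$ time, with high probability.

**Proposition 4.4 (Limits).**

1. For $1/n\le\delta\le1/4$ and $\alpha\le1/2$, the PPR matrix can have $\Omega(n/\delta)$ entries that are at least $\delta$.
2. For some $\alpha=n^{-O(1)}$, distinguishing $\pi(s,t)=0$ from $\pi(s,t)\ge1/2$ requires $\Omega(m)$ probes of the adjacency lists.
3. If one entry of $P^L$, with $L\le n$, can be computed to additive error $n^{-4}$ in $\tilde O(m)$ time, then triangles can be counted in $\tilde O(m)$ time.

Parts 1 and 2 show that Theorem 4.2 is nearly optimal for constant $\varepsilon_r$. Part 3 is evidence against a nearly linear high-precision algorithm, whose existence is posed as an open problem in [7].

The first lemma shows that samples are cheap and unbiased.

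**Lemma 4.5.** Suppose the calls to Facts 2.1 and 2.2 succeed. Then $\nu_v\ge2n/\gamma$ for all $v$, $M=O(n^2/\gamma^2)$, every $W_j$ is an integer flow, and Algorithm 1 takes $\tilde O(m+nK)$ time. Each $R^H$ has the row and column sums of $W^H$, and $\mathbb ER^H=W^H$. Each sample $S$ is a flow, $\mathbb EC_{uvw}=W_{uv}W_{vw}/\nu_v$, and $\mathbb ES=W^{(2)}$.

The next lemma controls the worst-case effect of a sample. Its analogue for $p=2$ is closely related to singular value approximation [7]. Our choice $p=\lceil\ln M\rceil$ makes the norm comparable to the maximum norm, which gives control of every source.

**Lemma 4.6.** For every sample $S$ and every complex $z$ with $|z|\le\lambda/(288p)$, the matrix $D^{-1}\big(W^{(2)}+z(S-W^{(2)})\big)$ has operator norm at most 1 with respect to $\|\cdot\|_p$.

Relative error also requires the average effect to be small when the estimated probability is small. We charge this effect to an entropy. Let $\Delta(a,b)=a\ln(a/b)-a+b\ge0$. For a nonnegative matrix $A$ and positive vectors $g,h$, define
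$$\mathcal D_A(g,h)=\min_{x,y>0}\sum_{u,v}A_{uv}\big[g_u\Delta(h_v,y_u)+h_v\Delta(g_u,x_v)\big].\tag{3}$$

**Lemma 4.7.** For all positive $g,h$,
$$\mathbb E\,\big|g^\top(S-W^{(2)})h\big|=O(1/\lambda)\cdot\mathcal D_{W^{(2)}}(g,h).$$

This entropy telescopes along a walk. Combining the two bounds gives the guarantee for one level, with no dependence on the number of steps $T$.

**Lemma 4.8.** Fix an integer $T\ge0$, a probability vector $\mu$, a vector $f\in[0,1]^n$, and $\zeta\in(0,1/2)$. Suppose that, for a large absolute constant $C_1$,
$$B\ge C_1\,\kappa\,p\,\ln(M/\eta)\ln(1/\zeta)/(\lambda\eta)^2.$$
Then $A=\sum_k\rho_kS_k+\gamma W^{(2)}$ satisfies, with probability at least $1-\zeta$,
$$\Big|\sqrt{\mu^\top(D^{-1}A)^Tf}-\sqrt{\mu^\top(D^{-1}W^{(2)})^Tf}\Big|\le\eta.$$

## 5 Applications

**Proximity matrices in graph learning.** Theorem 4.2 covers PPR, single powers, and averages of powers over a window of any width. Theorem 4.1 also propagates a fixed feature vector $f\in[0,1]^n$. Multiplying by at most $J+1$ index matrices gives every coordinate of $P^Lf$ within $\varepsilon$, in total time $\tilde O(m+n/\varepsilon^2)$.

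**Single-target queries with the length chosen at query time.** Build the index with $K$ a large constant times $1/\delta$, and sort each column by weight. A query gives a target $t$ and either a length $\ell\le L$ or a value $\alpha\ge(\ln K)/L$. We answer it with relative error $1/10$ at threshold $\delta$, in expected time $\tilde O(1/\delta)$ for a uniformly random target.

Let $Q_j=(1-a_j)I+a_jP_j$. For a fixed length, take $a_j=b_j$. For PPR, take
$$a_j=\frac{(1-\alpha)^{2^j}}{1+(1-\alpha)^{2^j}}.\tag{4}$$
The bits of a geometric length conditioned on $\ell\le L$ are independent with these means. The conditioning changes probabilities by at most $1/K$. As in the proof of Theorem 4.2, $\bar\pi=Q_0\cdots Q_J$ therefore has relative error $1/20$ at threshold $\delta$.

Now run RBS [1] on this short product. Start from the indicator vector $x$ of $t$. For $j=J,\dots,0$, form the next vector $x'$ by adding the increments $Q_j(u,v)x_v$ to $x'_u$. Round each increment below $\theta$ without bias to $0$ or $\theta$, using one uniform random number per $v$. The surviving off-diagonal increments form a prefix of the sorted column.

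Each nonzero increment is at least $\theta$, so the expected work is $O(J+\theta^{-1}\sum_j\|Q_j\cdots Q_J(\cdot,t)\|_1)$. Each of these column sums averages to 1 over $t$. The law of total variance and convexity give
$$\mathrm{Var}[x'_u]\le\theta\,\mathbb E[x'_u]+\sum_vQ_j(u,v)\mathrm{Var}[x_v].$$
By induction, the final variance at $s$ is at most $(J+1)\theta\bar\pi(s,t)$. Take $\theta$ to be a small constant times $\delta/(J+1)$, and return coordinatewise medians of $O(\log n)$ runs.

**Heavy hitters for all targets.** Write $n\pi(t)=\sum_s\pi(s,t)$. A $\phi$-heavy hitter of $t$ is a node $s$ with $\pi(s,t)\ge\phi\,n\pi(t)$. We find these for all $t$, up to any constant relative slack in the threshold, in $\tilde O(m+n/\phi)$ time for every $\alpha$.

For a small constant $\xi$, use Fact 2.1 to find $x$ such that $y=x-(1-\alpha)P^\top x$ has entries in $[1-\xi,1+\xi]$. Then $\alpha x_t=\sum_sy_s\pi(s,t)$. Consider the chain that moves from $v$ to $u$ with probability $(1-\alpha)x_uP(u,v)/x_v$, and to an absorbing copy of $v$ with probability $y_v/x_v=\Omega(\alpha/n)$. From $t$, it is absorbed at the copy of $s$ with probability
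$$\frac{y_s\pi(s,t)}{\alpha x_t}=(1\pm O(\xi))\frac{\pi(s,t)}{n\pi(t)}.$$
After $L=O((n/\alpha)\log(1/(\xi\phi)))$ steps, at most $\xi\phi$ of the mass is unabsorbed. Apply Theorem 4.2 to this power, with $\delta=\phi$ and $\varepsilon_r=\xi$.

## 6 Conclusion

The large entries of the PPR matrix, and of any power of a stochastic matrix, can be estimated in time nearly linear in the input and worst-case output size. The walk length enters only through logarithms. Our index grows with $1/\delta$, whereas the preprocessing of RBS does not. We leave open whether an index of size $\tilde O(m)$ can support relative-error single-target queries in $\tilde O(1/\delta)$ average time for all $\alpha$ and $\delta$.

## A Appendix

### A.1 Proof of Lemma 4.5

Put $Z=4n/\gamma$. The exact vector $x$ has $x_v\ge1$ and $\|x\|_1=n/\gamma$. Also $\|\nu-Zx\|_1\le Z/4+n\le Z/2$. This gives the bounds on $\nu_v$ and $M$. Moreover,
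$$\nu-(1-\gamma)P^\top\nu=Z\mathbf 1+(I-(1-\gamma)P^\top)(\nu-Zx)\ge0,$$
because the last term has $\ell_1$ norm at most $Z$. So Repair applies to $(1-\gamma)DP$.

At a tree node, the degree of each vertex equals its degree in the stored forest plus twice its degree in either child. By induction, $R^H$ has the weighted degrees of $W^H$. Each edge is stored at exactly one tree node. If that node has depth $i$, the edge is chosen with probability $2^{-i}$. Hence $\mathbb ER^H=W^H$.

The overlaps satisfy
$$\sum_wC_{uvw}=R_{uv},\qquad\sum_uC_{uvw}=R'_{vw},\tag{5}$$
so $S$ is a flow. Averaging $C_{uvw}$ over the shift gives $R_{uv}R'_{vw}/\nu_v$. Independence of $R$ and $R'$ then gives the stated expectations. Since $\sum_k\rho_k=1-\gamma$, Repair applies at every level.

Each tree has depth $O(\log n)$, and cycles are removed in linear time by depth-first search. The pieces and trees of $W_j$ therefore take time nearly linear in its number of nonzeros. A skeleton has $O(\log n)$ forests per piece, hence $\tilde O(n)$ edges. At each node, the number of nonzero overlaps is at most the total number of arcs. A sample thus costs $\tilde O(n)$, and each level has $\kappa B=\tilde O(K)$ samples. ∎

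### A.2 Proof of Lemma 4.6

**An identity.** Let $g,g',h$ be complex vectors, and let $h'=D^{-1}Wh$. Then
$$g^*(S-W^{(2)})h=g^*(R-W)h'+g'^*(R'-W)h+\sum_{u,v,w}C_{uvw}\overline{(g_u-g'_v)}(h_w-h'_v).\tag{6}$$
Indeed, by (5) the last sum equals $g^*Sh-g^*Rh'-g'^*R'h+g'^*Dh'$. Now use $Dh'=Wh$ and $Wh'=W^{(2)}h$.

**Two scalar inequalities.** Let $1/p+1/q=1$ and $\sigma=2/p\in(0,1]$. Define bijections of $\mathbb C$, both fixing 0, by
$$a(x)=x|x|^{1-\sigma},\qquad b(x)=x|x|^{\sigma-1}.$$
They satisfy $|a(x)|^q=|b(x)|^p=\overline{a(x)}b(x)=|x|^2$. For all $x,y,c\in\mathbb C$, we claim
$$\frac{|x|^2}q+\frac{|y|^2}p-\mathrm{Re}\,\overline{a(x)}b(y)\ge\frac{|x-y|^2}{2p},\tag{7}$$
$$|a(x)-a(c)|\,|b(y)-b(c)|\le36\big(|x-c|^2+|y-c|^2\big).\tag{8}$$

Inequality (7) is a complex form of the refined Young inequality [19]. Let $\psi$ be the angle between $x$ and $y$. If $\cos\psi<0$ or $xy=0$, the left side is at least $(|x|^2+|y|^2)/p$, which suffices. Otherwise, the weighted AM–GM inequality gives
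$$|x|^{2-\sigma}|y|^\sigma\cos\psi\le(1-\sigma)|x|^2+\sigma|x||y|\cos\psi,$$
and the left side is at least $|x-y|^2/p$.

For (8), let $r=\max\{|x-c|,|y-c|\}$. If $r\ge|c|/2$, then $|x|,|y|,|c|\le3r$, and the product is at most $2(3r)^{2-\sigma}\cdot2(3r)^\sigma=36r^2$. Otherwise $x$ and $y$ lie in the disc of radius $|c|/2$ about $c$. On this disc, $a$ and $b$ have Lipschitz constants at most $2(3|c|/2)^{1-\sigma}$ and $(|c|/2)^{\sigma-1}$. Their product is at most 6.

**The slack of the exact square.** Take $g,h$ with $\|g\|_q=\|h\|_p=1$, both norms weighted by $\nu$. Write coordinatewise $g=a(x)$, $h=b(y)$ and $h'=D^{-1}Wh=b(\xi)$, and choose $g'=a(\xi)$. Put
$$\mathcal E_A(x,y)=\sum_{u,v}A_{uv}|x_u-y_v|^2,\qquad\mathcal E=\mathcal E_W(x,\xi)+\mathcal E_W(\xi,y).$$
Let $N=\sum_v\nu_v|\xi_v|^2$, so that $g'^*Wh=g'^*Dh'=N$. Summing (7) with weights $W_{uv}$, first for $(x,\xi)$ and then for $(\xi,y)$, gives
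$$\frac1q+\frac Np-\mathrm{Re}\,g^*W^{(2)}h\ge\frac{\mathcal E_W(x,\xi)}{2p},\qquad\frac Nq+\frac1p-N\ge\frac{\mathcal E_W(\xi,y)}{2p}.$$
Adding these cancels $N$:
$$\mathrm{Re}\,g^*W^{(2)}h\le1-\mathcal E/(2p).\tag{9}$$

**The effect of a sample.** For a piece $H$, take $c$ from (2) applied to $(x,\xi)$. The matrix $R^H-W^H$ has zero row and column sums. We may therefore subtract the constant $a(c)$ from $g$ and the constant $b(c)$ from $h'$. By (8) and (2),
$$|g^*(R^H-W^H)h'|\le36\sum_{u,v}(R^H+W^H)_{uv}\big(|x_u-c|^2+|\xi_v-c|^2\big)\le\frac{72}\lambda\mathcal E_{W^H}(x,\xi).$$
The same choice of $c$ shows that $\mathcal E_{R^H}(x,\xi)\le(2/\lambda)\mathcal E_{W^H}(x,\xi)$. Both estimates also hold for $R'$ and $(\xi,y)$.

Summing over pieces, the first two terms of (6) have total modulus at most $72\mathcal E/\lambda$. By (8) with $c=\xi_v$, and by (5), the third has modulus at most
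$$36\big(\mathcal E_R(x,\xi)+\mathcal E_{R'}(\xi,y)\big)\le72\mathcal E/\lambda.$$
Hence $|z\,g^*(S-W^{(2)})h|\le\mathcal E/(2p)$. Together with (9), this gives $\mathrm{Re}\,g^*(W^{(2)}+z(S-W^{(2)}))h\le1$. The lemma follows by duality. ∎

### A.3 Proof of Lemma 4.7

**Properties of $\mathcal D$.** The minimum in (3) is attained when $y_u$ is the mean of $h$ weighted by row $u$, and $x_v$ is the mean of $g$ weighted by column $v$. As a minimum of nonnegative linear functions of $A$, it satisfies
$$\mathcal D_{A+A'}\ge\mathcal D_A+\mathcal D_{A'},\qquad\mathcal D_{rA}=r\mathcal D_A\ge0\quad(r\ge0).\tag{10}$$

Let $U(g,h)=\sum_v\nu_vg_vh_v\ln(h_v/g_v)$. For a flow $A$, the minimizers are $x=D^{-1}A^\top g$ and $y=D^{-1}Ah$. The linear terms of $\Delta$ cancel, leaving
$$\mathcal D_A(g,h)=\sum_{u,v}A_{uv}g_uh_v\ln\frac{h_vg_u}{y_ux_v}=U(D^{-1}A^\top g,h)-U(g,D^{-1}Ah).\tag{11}$$
Set $g'=D^{-1}W^\top g$ and $h'=D^{-1}Wh$. Then (11) gives
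$$\mathcal D_{W^{(2)}}(g,h)=\mathcal D_W(g,h')+\mathcal D_W(g',h).\tag{12}$$
Finally, $\ln\sqrt{b/a}\le\sqrt{b/a}-1$ implies
$$\frac{(a-b)^2}{a+b}\le2(\sqrt a-\sqrt b)^2\le2\Delta(a,b).\tag{13}$$

**An embedding.** For $a>0$, let $\chi(a)\in L_2(0,\infty)$ be the function $r\mapsto\sqrt2e^{-r/a}$. Then $\langle\chi(a),\chi(b)\rangle=2ab/(a+b)$. It follows that $\|\chi(a)\|^2=a$ and $\|\chi(a)-\chi(b)\|^2=(a-b)^2/(a+b)$.

Put $\Psi(a,b)=\chi(a)\otimes\chi(b)$. For positive $a,b,a_0,b_0$, we claim
$$\big|ab-b_0\min\{a,2a_0\}-a_0\min\{b,2b_0\}+a_0b_0\big|\le72\,\|\Psi(a,b)-\Psi(a_0,b_0)\|^2.\tag{14}$$
By scaling, assume $a_0=b_0=1$. With $k(a)=2\sqrt a/(1+a)$, the squared norm is
$$ab+1-2\sqrt{ab}\,k(a)k(b)\ge(ab+1)\big(1-k(a)k(b)\big)\ge\frac{ab+1}2\Big[\Big(\frac{a-1}{a+1}\Big)^2+\Big(\frac{b-1}{b+1}\Big)^2\Big].$$
If $a,b\le2$, this is at least $|a-1||b-1|/9$, while the left side of (14) equals $|a-1||b-1|$. Otherwise it is at least $(ab+1)/18$, while the left side is at most $4(ab+1)$. This proves (14).

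**One piece.** Fix $H$ and positive vectors $g,h$. Write $\mathcal D=\mathcal D_{W^H}(g,h)$, with minimizers $x,y$. Assign the vector $\Psi(g_u,y_u)$ to row $u$, the vector $\Psi(x_v,h_v)$ to column $v$, and $\Psi_{uv}=\Psi(g_u,h_v)$ to the edge $uv$.

By (13), the squared distances from $\Psi_{uv}$ to its row and column vectors are at most $2g_u\Delta(h_v,y_u)$ and $2h_v\Delta(g_u,x_v)$. The sum on the right of (2) is therefore at most $4\mathcal D$. Applying (2) and the triangle inequality gives a vector $c$ with
$$\sum_{u,v}W^H_{uv}\|\Psi_{uv}-c\|^2\le4\mathcal D+8\mathcal D/\lambda\le12\mathcal D/\lambda.$$

Replace $c$ by the nearest edge vector $\Psi(a_0,b_0)$. This at most doubles each distance. By (14), there are numbers $s_u,t_v$ such that
$$\sum_{u,v}W^H_{uv}|g_uh_v-s_u-t_v|=O(\mathcal D/\lambda).$$
Since $R^H-W^H$ has zero row and column sums, and $\mathbb ER^H=W^H$,
$$\mathbb E|g^\top(R^H-W^H)h|\le\mathbb E\sum_{u,v}(R^H+W^H)_{uv}|g_uh_v-s_u-t_v|=O(\mathcal D/\lambda).$$
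Summing over pieces and using (10) gives, for all positive $g,h$,
$$\mathbb E|g^\top(R-W)h|=O(1/\lambda)\,\mathcal D_W(g,h).\tag{15}$$

**Two steps.** Apply (6) with $g'=D^{-1}W^\top g$. By (15) and (12), its first two terms have expected modulus $O(1/\lambda)\mathcal D_{W^{(2)}}(g,h)$.

For the third term, fix $v$. Let $\mathbb E_u$ and $\mathbb E_w$ average with weights $W_{uv}/\nu_v$ and $W_{vw}/\nu_v$. By Cauchy–Schwarz and (13),
$$\big(\mathbb E_u|g_u-g'_v|\big)^2\le4g'_v\,\mathbb E_u\Delta(g_u,g'_v),$$
and likewise for $h$. Using the formula for $\mathbb EC_{uvw}$ and then AM–GM, the third term has expected modulus at most
$$\sum_v\nu_v\,\mathbb E_u|g_u-g'_v|\;\mathbb E_w|h_w-h'_v|\le2\sum_v\nu_v\big[h'_v\mathbb E_u\Delta(g_u,g'_v)+g'_v\mathbb E_w\Delta(h_w,h'_v)\big].$$
The right side is at most $2\mathcal D_W(g,h')+2\mathcal D_W(g',h)=2\mathcal D_{W^{(2)}}(g,h)$. ∎

### A.4 Proof of Lemma 4.8

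Replace the exact square by samples one at a time. Define
$$r_k=1-\sum_{i\le k}\rho_i,\qquad A_k=\sum_{i\le k}\rho_iS_i+r_kW^{(2)},\qquad X_k=\mu^\top(D^{-1}A_k)^Tf.$$
Each $A_k$ is a flow, $A_0=W^{(2)}$, and $A_{\kappa B}=A$. The choice of weights ensures $\rho_k\le r_{k-1}/B$.

Condition on the first $k-1$ samples, and consider the polynomial
$$\Phi(z)=\mu^\top\Big(D^{-1}\big(A_{k-1}+z\rho_k(S_k-W^{(2)})\big)\Big)^Tf.$$
It has $\Phi(0)=X_{k-1}$ and $\Phi(1)=X_k$. The derivative $Y_k=\Phi'(0)$ is linear in $S_k-W^{(2)}$, so it has conditional mean zero.

**Worst-case bound.** Let $\beta=288p/(\lambda B)\le1/2$. For any flow $F$, the matrix $D^{-1}F$ is a contraction in $\|\cdot\|_p$, by Jensen's inequality. We have
$$A_{k-1}+z\rho_k(S_k-W^{(2)})=\sum_{i<k}\rho_iS_i+r_{k-1}\Big(W^{(2)}+\frac{z\rho_k}{r_{k-1}}(S_k-W^{(2)})\Big).$$
For $|z|\le1/\beta$, Lemma 4.6 shows that $D^{-1}$ times this matrix is a convex combination of contractions. Its $T$-th power is therefore a contraction.

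Since $\|h\|_\infty\le\|h\|_p\le M^{1/p}\|h\|_\infty\le e\|h\|_\infty$ for all $h$, we get $|\Phi(z)|\le e$ on this disc. By Cauchy's estimates, the coefficient of $z^i$ has modulus at most $e\beta^i$. Hence
$$|Y_k|\le e\beta,\qquad|X_k-X_{k-1}-Y_k|\le2e\beta^2.\tag{16}$$

**Average bound.** Suppose first that $\mu$ and $f$ are strictly positive. Put
$$g_i=(D^{-1}A_{k-1}^\top)^iD^{-1}\mu,\qquad h_i=(D^{-1}A_{k-1})^{T-i}f.$$
Their entries lie in $(0,1]$, and $g_i^\top Dh_i=X_{k-1}$ for all $i$. The product rule gives
$$Y_k=\rho_k\sum_{i=0}^{T-1}g_i^\top(S_k-W^{(2)})h_{i+1}.$$
By (10), $r_{k-1}\mathcal D_{W^{(2)}}\le\mathcal D_{A_{k-1}}$. Lemma 4.7 and (11) now yield
$$\mathbb E|Y_k|\le\frac{O(1)}{\lambda B}\sum_{i=0}^{T-1}\mathcal D_{A_{k-1}}(g_i,h_{i+1})=\frac{O(1)}{\lambda B}\big(U(g_T,h_T)-U(g_0,h_0)\big).$$

For $a,b\in(0,1]$ we have $|\ln(b/a)|\le\ln(1/(ab))$. Concavity of $x\ln(1/x)$ then gives $|U(g_i,h_i)|\le X_{k-1}\ln(M/X_{k-1})$. Therefore
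$$\mathbb E|Y_k|\le\frac{O(1)}{\lambda B}\,X_{k-1}\ln\frac M{X_{k-1}}.\tag{17}$$
By continuity, (17) holds for all allowed $\mu$ and $f$, with the right side read as 0 when $X_{k-1}=0$.

**Concentration.** Let $a=\max\{\sqrt{X_0},\eta\}$ and $\tau=\eta a\ge\eta^2$. Stop at the first $k$ with $|X_k-X_0|>\tau$. Up to and including that step, $X_{k-1}\le2a^2$. The function $x\ln(M/x)$ increases on $[0,2]$. So (16) and (17) bound the sum of the conditional variances of the stopped sequence $Y_k$ by
$$\kappa B\cdot e\beta\cdot\frac{O(a^2\ln(M/\eta))}{\lambda B}=O\Big(\frac{\kappa p\,a^2\ln(M/\eta)}{\lambda^2B}\Big)=O\Big(\frac{\tau^2}{C_1\ln(1/\zeta)}\Big).$$
Also $e\beta=O(\tau/(C_1\ln(1/\zeta)))$. For large $C_1$, Fact 2.3 shows that all stopped partial sums have modulus below $\tau/2$, with probability at least $1-\zeta$.

The remainders in (16) total at most $2e\kappa B\beta^2=O(\kappa p^2/(\lambda^2B))\le\tau/2$. On this event the process never stops, so $|X_{\kappa B}-X_0|\le\tau$. Now apply (1). ∎

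### A.5 Proof of Theorem 4.1

There are $n^{O(1)}$ calls to Facts 2.1 and 2.2, so all succeed with high probability. Lemma 4.5 gives the running time.

**The error of Repair.** Each input to Repair has row sums $(1-\gamma)\nu$. After rounding down, row $u$ has sum at least $(1-\gamma)\nu_u-n\ge(1-2\gamma)\nu_u$. This rounded matrix is entrywise below both the output of Repair and the matrix that the output replaces. The latter is $DP$ initially, and the matrix $A$ of Lemma 4.8 at later levels.

The corresponding transition rows thus differ by at most $2\gamma$ in total variation. Over at most $L$ steps, the expectation of $f$ changes by at most $2\gamma L\le\eta^2$. Its square root changes by at most $\eta$.

**Combining the levels.** Fix $(\ell,\mu,f)$ and define
$$V_j=\mu^\top P_0^{b_0}\cdots P_{j-1}^{b_{j-1}}P_j^{\lfloor\ell/2^j\rfloor}f.$$
Then $|\sqrt{V_0}-\sqrt{\mu^\top P^\ell f}|\le\eta$, and $V_J=\mu^\top\hat P^{(\ell)}f$.

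Condition on the construction through the pieces of $W_j$. Apply Lemma 4.8 with starting distribution $\mu^\top P_0^{b_0}\cdots P_j^{b_j}$ and $T=\lfloor\ell/2^{j+1}\rfloor$. Including the error of Repair, we get $|\sqrt{V_{j+1}}-\sqrt{V_j}|\le2\eta$, except with probability $\zeta$.

Take $\zeta=(nL)^{-c}$ for a large constant $c$. Each of $\kappa$, $p$, $\ln(M/\eta)$, $\ln(1/\zeta)$ and $2J+1$ is $O(\ln(nLK))$. Our choice of $B$ therefore satisfies the hypothesis of Lemma 4.8. After a union bound over levels and triples, the total error is at most $(2J+1)\eta=K^{-1/2}$. ∎

### A.6 Proof of Theorem 4.2

For PPR, choose $L=2^{J+1}-1\ge\alpha^{-1}\ln(9K)$ and condition the length on $\ell\le L$. This changes each probability by at most $1/(9K)$, and its square root by at most $1/(3\sqrt K)$. The conditioned length can be sampled bit by bit using (4). We may now assume that $\mathcal L$ is supported on $\{0,\dots,L\}$.

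Build the index with accuracy $9K$, and let $\bar\pi=\mathbb E_{\ell\sim\mathcal L}\hat P^{(\ell)}$. Theorem 4.1 and the triangle inequality in $L_2(\mathcal L)$ give $|\sqrt{\bar\pi}-\sqrt{\pi_{\mathcal L}}|\le1/(3\sqrt K)$ in every entry.

From each source, draw $O(K\log n)$ independent lengths and simulate each in the index. A simulation makes at most $J+1$ jumps, each by binary search in the prefix sums of a row. Let $\hat\pi$ record the endpoint frequencies. Bernstein's inequality and (1) give $|\sqrt{\hat\pi}-\sqrt{\bar\pi}|\le1/(3\sqrt K)$ in every entry, with high probability.

The three errors sum to at most $K^{-1/2}$. For relative error, take $K=9/(\varepsilon_r^2\delta)$ and use (1). ∎

### A.7 Proof of Theorem 4.3

We compute a coarse estimate and correct it with a CountSketch [20] of its error. Let $K=\lceil64\sqrt{\bar d}/\varepsilon\rceil$ and $b=\lceil1/(\varepsilon\sqrt{\bar d})\rceil$. Obtain $\hat\pi$ from Theorem 4.2, and put $E=\pi-\hat\pi$. For every $s$,
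$$\sum_tE(s,t)^2\le\frac1K\sum_t\big(\sqrt{\pi(s,t)}+\sqrt{\hat\pi(s,t)}\big)^2\le\frac4K.$$
If $\hat\pi(s,t)=0$, then $\pi(s,t)\le1/K\le\varepsilon$. So only the $\tilde O(nK)$ nonzero entries need correction.

Let $F$ be an $n\times b$ matrix with independent rows, each holding one uniform sign in a uniform position. Then $(EFF^\top)(s,t)$ has mean $E(s,t)$ and variance at most $4/(Kb)\le\varepsilon^2/16$. It is within $\varepsilon/2$ of its mean with probability at least $3/4$.

Compute $\hat\pi F$ directly. Compute $\pi F$ to entrywise error $\varepsilon/2$ with $b$ calls to Fact 2.1. Each entry of $EFF^\top$ is then available, within $\varepsilon/2$, in constant time. Add the median of $O(\log n)$ independent corrections to each nonzero entry of $\hat\pi$. The total time is $\tilde O(nK+mb)=\tilde O(m+n\sqrt{\bar d}/\varepsilon)$. ∎

### A.8 Proof of Proposition 4.4

**Part 1.** Let a hub point to $k=\lfloor1/(4\delta)\rfloor$ absorbing nodes, and let all other nodes point to the hub. Each of these $\Omega(n)$ sources has PPR $(1-\alpha)^2/k\ge\delta$ at every absorbing node.

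**Part 2.** We use an edge swap, as in [12]. Take two copies of the graph on $\mathbb Z/k\mathbb Z$ with edges $i\to i+1,\dots,i+d$, where $2\le d<k$. Put $s$ in the first copy. Add one edge from the second copy to an absorbing node $t$. Then $\pi(s,t)=0$.

Now choose a uniformly random edge and exchange the heads of its two copies. Without $t$, the new graph is connected and Eulerian, so its hitting times are polynomial. The walk from $s$ therefore reaches $t$ in $n^{O(1)}$ expected steps, and $\pi(s,t)\ge1/2$ for a suitable $\alpha=n^{-O(1)}$.

Degrees are unchanged, and any fixed list position changes with probability $O(1/m)$. An algorithm making $o(m)$ probes thus sees the same answers on both graphs with probability $1-o(1)$.

**Part 3.** We adapt a construction for unary automata [21]. Let $A$ be the adjacency matrix of an undirected graph on $\{1,\dots,k\}$. Create nodes $a_i$, $b_i$ and $(i,0),\dots,(i,3)$ for each $i$, and one absorbing sink. The transitions are as follows.

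- From $a_i$, move to $(i,0)$ with probability $1/(k-i+1)$, and otherwise to $a_{i+1}$.
- For $r<3$, move from $(i,r)$ to $(j,r+1)$ with probability $A_{ij}/k$. Send the remaining probability to the sink.
- From $(j,3)$, move to $b_j$. From $b_j$, move to $b_{j+1}$, or to the sink if $j=k$.

A walk from $a_1$ enters the layers at a uniformly random $i$. If it leaves them at $j$, it visits $b_k$ exactly at time $k+4+i-j$. Hence
$$P^{k+4}(a_1,b_k)=\mathrm{tr}(A^3)/k^4,$$
which is $6/k^4$ times the number of triangles. The chain has linear size, so the stated accuracy determines that number. ∎
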